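\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A conservation law in potential theory]
{A conservation law for two overdetermined problems of potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agostiniani and Mazzieri proved that a bounded domain of $\R^n$, $n\geq3$,
is a ball if a certain mean curvature integral is nonpositive on one regular
level set of its capacitary potential. We give a short proof, based on the
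fact that a harmonic function $u$ carries a trace-free and divergence-free
tensor which is quadratic in $u$. One integration by parts turns the curvature
integral into a weighted integral of the square of this tensor, and the
vanishing of the tensor determines $u$. The proof needs no change of metric
or of unknown, no Bochner formula, no matrix inequality and no sphere theorem.
It also applies to the punctured domain.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Om\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary and
with $0\in\Om$. This note concerns the capacitary potential of $\Om$, defined by
\begin{equation}\label{eq:ext}
\Delta u=0\ \text{ in }\R^n\setminus\overline\Om,\qquad
u=1\ \text{ on }\pa\Om,\qquad
u(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
and its interior analogue, defined for $d>0$ and $c\in\R$ by
\begin{equation}\label{eq:int}
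-\Delta u=d\,|\pa\Om|\,\delta_0\ \text{ in }\Om,\qquad
u=c\ \text{ on }\pa\Om.
\end{equation}
When $\Om$ is a ball centred at the origin, both solutions are radial.
Conversely, various additional conditions are known to force radial symmetry;
the classical one is that $|Du|$ be constant on $\pa\Om$ (see \cite{Re} for the
exterior problem). Agostiniani and Mazzieri \cite{AM1} found that a single
integral inequality, imposed on a single level set, is enough. They pass to the
metric $u^{2/(n-2)}g_{\R^n}$, show by Bochner's formula that it splits, and
identify the cross-section using the vanishing of the Weyl tensor.

Their exterior theorem has since been proved in several other ways. Borghini,
Mascellani and Mazzieri \cite{BMM} use a different conformal change. The more
general inequalities of \cite{AM2,CM} contain it, and rest on Bochner's formula
and the refined Kato inequality. The simplest proof known to us is that of
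Bianchini and Ciraolo \cite{BC}, written for the level set $\pa\Om$. They
substitute $v=u^{-2/(n-2)}$, derive a one-parameter family of identities for the
second symmetric function of $D^2v$, apply Newton's inequality, and choose the
parameter so that the remainder vanishes. They then use the expansion of $v$,
$Dv$ and $D^2v$ at infinity, the equality case of Newton's inequality, and
Alexandrov's theorem.

Our proof works directly with $u$, through the symmetric matrix
\begin{equation}\label{eq:S}
S=(n-2)\,u\,D^2u-n\,Du\otimes Du+|Du|^2I .
\end{equation}
It has two steps. First, the product rule shows that $S$ is trace-free and
divergence-free, and that it is a positive multiple of the trace-free part of
$DX$, where $X=(n-2)u^{-n/(n-2)}Du$. Hence $\dive(SX)$ is a positive multiple of
$|S|^2$, and the hypothesis of the theorem says that the flux of $SX$ is
nonpositive. So $S=0$. Second, when $S=0$ the field $X$ is a multiple of
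$x-x_0$, and taking its length gives a formula for $u$. The only facts about
harmonic functions that we need are the maximum principle, the interior
derivative estimates, analyticity and smoothness up to a smooth boundary.

The ingredients have precedents. Up to a constant, $S$ is the $n$-dimensional
Euclidean form of the improved energy-momentum tensor of Callan, Coleman and
Jackiw \cite{CCJ}. It is also proportional to the Ricci tensor of the scalar-flat
metric $u^{4/(n-2)}g_{\R^n}$, and pairing a divergence-free, trace-free Ricci
tensor with a gradient is Obata's idea \cite{Ob}. The field $SX$ agrees, up to a
constant, with one of those integrated in \cite{BC}, and formulas equivalent to
the one for its divergence are obtained from Bochner's formula by Colding
\cite{Co} and in \cite{BMM,CM}. We therefore do not claim that formula as new.
The simplification lies in obtaining it from the conservation law for
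\eqref{eq:S}, which replaces the computations of those papers by two lines, and
in reading the solution directly from the equation $S=0$. None of the works
just mentioned is used in the proofs.

\medskip

We now state the results. On a regular level set of $u$ we write
\[
\nu=-\frac{Du}{|Du|},\qquad H=\dive\nu ,
\]
so that $H$ is the sum of the principal curvatures with respect to the normal
along which $u$ decreases. The first statement is the main theorem of
\cite{AM1}, Theorem~1.1 there.

\begin{theorem}\label{thm:ext}
Let $u$ solve \eqref{eq:ext}. Suppose that, for some $c\in(0,1]$, the level set
$\{u=c\}$ is regular and
\begin{equation}\label{eq:hyp}
Q(c):=\int_{\{u=c\}}|Du|^2
\left[\frac{H}{n-1}-\frac{|Du|}{(n-2)\,u}\right]\rmd\sigma\;\leq\;0 .
\end{equation}
Then $\Om$ is a ball and $u$ is rotationally symmetric about its centre.
\end{theorem}

Neither $\{u=c\}$ nor $\Om$ has to be connected, and $u$ may have critical points
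on other level sets. In problem \eqref{eq:ext} it is understood that
$\R^n\setminus\overline\Om$ is connected, or equivalently that $0<u<1$ there, as
in \cite[Section~2]{AM1}. This convention is necessary, since $u\equiv1$ in a
cavity of $\Om$ and the lower level sets do not detect it. If cavities are
allowed, the theorem applies to $\Om$ with its cavities filled.

The same conservation law gives the interior counterpart,
\cite[Theorem~1.6]{AM1}. For a solution of \eqref{eq:int} the average of $|Du|$
over $\pa\Om$ equals $d$, which lets us write the hypothesis as follows.

\begin{theorem}\label{thm:int}
Let $u$ solve \eqref{eq:int}, and suppose that
\begin{equation}\label{eq:hypint}
\frac1{d^2}\fint_{\pa\Om}\frac{H}{n-1}\,|Du|^2\,\rmd\sigma\;\geq\;
\left(\frac{|\Sph^{n-1}|}{|\pa\Om|}\right)^{\frac1{n-1}}
\left(\frac1{d^3}\fint_{\pa\Om}|Du|^3\,\rmd\sigma\right)^{\frac n{2(n-1)}} .
\end{equation}
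Then $\Om$ is a ball centred at the origin and $u$ is rotationally symmetric.
\end{theorem}

A reader interested only in Theorem~\ref{thm:ext} may skip
Proposition~\ref{prop:int} and Lemma~\ref{lem:pole}.

\section{A formulation of the problems in divergence form}

In this section $u$ is any positive harmonic function on an open subset of
$\R^n$. Subscripts on $u$ denote partial derivatives. Let $S$ be given by
\eqref{eq:S}, and set
\[
a=\frac n{n-2},\qquad X=(n-2)\,u^{-a}Du,\qquad P=u^{-a-1}|Du|^2 .
\]
Here $P$ is the $P$-function of Payne and Philippin \cite{PP}. All these
quantities are smooth, also at the critical points of $u$.

\begin{lemma}\label{lem:cons}
We have
\begin{align}
DX&=u^{-a-1}S-P\,I,\label{eq:DX}\\
\dive(SX)&=u^{-a-1}|S|^2.\label{eq:div}
\end{align}
On a regular level set of $u$,
\begin{equation}\label{eq:flux}
\langle SX,-\nu\rangle=(n-1)(n-2)^2\,u^{1-a}\,|Du|^2
\left[\frac{H}{n-1}-\frac{|Du|}{(n-2)\,u}\right].
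\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta u=0$, we have $\tr S=-n|Du|^2+n|Du|^2=0$ and
\[
\sum_j\pa_jS_{ij}=\big[(n-2)-n+2\big]\sum_ju_{ij}u_j=0 .
\]
Differentiating $X$ gives
\[
\pa_jX_i=u^{-a-1}\big[(n-2)\,u\,u_{ij}-n\,u_iu_j\big]
=u^{-a-1}S_{ij}-P\,\delta_{ij},
\]
which is \eqref{eq:DX}. As $S$ is symmetric, divergence-free and trace-free,
\[
\dive(SX)=\sum_{i,j}S_{ij}\,\pa_jX_i=u^{-a-1}|S|^2 .
\]
Finally, $H=\dive\nu=D^2u(\nu,\nu)/|Du|$, again because $\Delta u=0$. Hence
\[
\langle S\nu,\nu\rangle=(n-2)\,u\,H\,|Du|-(n-1)|Du|^2,
\]
and \eqref{eq:flux} follows from $X=-(n-2)u^{-a}|Du|\,\nu$.
\end{proof}

\section{Some consequences of the conservation law}

Integrating \eqref{eq:div} gives the exact value of the quantity in
\eqref{eq:hyp}.

\begin{proposition}\label{prop:ext}
If $u$ solves \eqref{eq:ext} and $\{u=c\}$ is regular, with $0<c\leq1$, then
\begin{equation}\label{eq:main}
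\int_{\{u<c\}}u^{-a-1}|S|^2\,\rmd x=(n-1)(n-2)^2\,c^{1-a}\,Q(c).
\end{equation}
\end{proposition}

\begin{proof}
For large $R$, the boundary of $\{u<c\}\cap B_R$ consists of $\{u=c\}$, with
outer normal $-\nu$, and of $\pa B_R$. Apply the divergence theorem to $SX$ on
this set and use \eqref{eq:div} and \eqref{eq:flux}. By Lemma~\ref{lem:decay},
$S=O(|x|^{2-2n})$ and $X=O(|x|)$, so the flux through $\pa B_R$ is $O(R^{2-n})$.
Letting $R\to\infty$ gives \eqref{eq:main}.
\end{proof}

In the punctured domain the pole contributes a term of its own.

\begin{proposition}\label{prop:int}
Let $u$ solve \eqref{eq:int} with $c>0$. Let $Q(c)$ be the integral in
\eqref{eq:hyp}, taken over $\pa\Om$, and let $P_0=\lim_{x\to0}P(x)$. Then
\begin{multline}\label{eq:mainint}
\frac2{(n-2)^2}\int_\Om u^{-a-2}|S|^2\,\rmd x\\
=d\,|\pa\Om|\,P_0-c^{-a-1}\int_{\pa\Om}|Du|^3\,\rmd\sigma-2(n-1)\,c^{-a}\,Q(c).
\end{multline}
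\end{proposition}

\begin{proof}
By the maximum principle and Hopf's lemma, $u>c$ in $\Om\setminus\{0\}$ and
$\pa\Om$ is a regular level set with outer normal $\nu$. Differentiating $P$ gives
\[
DP=\frac2{n-2}\,u^{-a-2}\,S\,Du,\qquad\text{that is,}\qquad
u^2DP=\frac2{(n-2)^2}\,SX .
\]
By \eqref{eq:div}, it follows that
\[
\dive(u\,DP+P\,Du)=u^{-1}\dive(u^2DP)=\frac2{(n-2)^2}\,u^{-a-2}|S|^2 .
\]
Integrate over $\Om\setminus B_r$. By \eqref{eq:flux}, the flux through $\pa\Om$
is the sum of the last two terms of \eqref{eq:mainint}. By Lemma~\ref{lem:pole},
$u\,DP=O(|x|^{-1})$ near the origin, so its flux through $\pa B_r$ tends to zero
as $r\to0$. By the same lemma, the flux of $P\,Du$ into $B_r$ tends to
$d\,|\pa\Om|\,P_0$.
\end{proof}

\section{Vanishing of the tensor and rotational symmetry}

It remains to solve the equation $S=0$. The remark on mixed derivatives in the
next proof is standard, and is also used in \cite{BC}.

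\begin{proposition}\label{prop:rigid}
Let $u$ be a positive nonconstant harmonic function on a connected open set $U$.
If $S$ vanishes on a nonempty open subset of $U$, then
$u(x)=(\rho/|x-x_0|)^{n-2}$ in $U$, for some $\rho>0$ and $x_0\in\R^n$.
\end{proposition}

\begin{proof}
By analyticity, $S=0$ in all of $U$, and \eqref{eq:DX} becomes $DX=-P\,I$.
Given $j$, choose $i\neq j$. Then, with no summation,
\[
\pa_jP=-\pa_j\pa_iX_i=-\pa_i\pa_jX_i=0 .
\]
So $P$ is a constant, positive because $u$ is nonconstant, and $X=-P\,(x-x_0)$
for some $x_0$. Therefore
\[
P^2|x-x_0|^2=|X|^2=(n-2)^2\,P\,u^{-\frac2{n-2}},
\]
which is the claim with $\rho=(n-2)/\sqrt P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:hyp} and \eqref{eq:main}, $S$ vanishes on $\{u<c\}$.
Proposition~\ref{prop:rigid} gives $u(x)=(\rho/|x-x_0|)^{n-2}$ in
$\R^n\setminus\overline\Om$. Since $u=1$ on $\pa\Om$, we get
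$\pa\Om\subset\pa B_\rho(x_0)$. Thus each of the two components of
$\R^n\setminus\pa B_\rho(x_0)$ is either contained in $\Om$ or disjoint from it.
As $\Om$ is open, bounded and nonempty, $\Om=B_\rho(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Adding a constant to $u$ affects neither the hypothesis nor the conclusion. As in
\cite{AM1}, we use this freedom to make the first two terms on the right of
\eqref{eq:mainint} cancel. Set
\[
\ell=\left(\frac{|\pa\Om|}{|\Sph^{n-1}|}\right)^{\frac1{n-1}},\qquad
\kappa=\frac1{d^3}\fint_{\pa\Om}|Du|^3\,\rmd\sigma .
\]
Lemma~\ref{lem:pole} gives $P_0=d^2\big((n-2)/(d\,\ell)\big)^{a+1}$, whatever the
value of $c$. So the two terms cancel when
\[
(n-2)\,c=d\,\ell\,\kappa^{\frac{n-2}{2(n-1)}} .
\]
With this choice,
\[
\frac{Q(c)}{d^2|\pa\Om|}
=\frac1{d^2}\fint_{\pa\Om}\frac H{n-1}\,|Du|^2\,\rmd\sigma
-\frac1\ell\,\kappa^{\frac n{2(n-1)}},
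\]
which is nonnegative by \eqref{eq:hypint}. Now \eqref{eq:mainint} forces $S=0$ in
$\Om\setminus\{0\}$. By Proposition~\ref{prop:rigid}, $u$ is a multiple of
$|x-x_0|^{2-n}$, and $x_0=0$ because $u$ is singular at the origin. Hence $\pa\Om$
lies on a sphere centred at the origin, and we conclude as before.
\end{proof}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix: behaviour at infinity and at the pole}

We include the proofs of the two classical estimates used above.

\begin{lemma}\label{lem:decay}
If $u$ solves \eqref{eq:ext}, there is $C>0$ such that, for large $|x|$,
\[
u(x)\geq C^{-1}|x|^{2-n},\qquad |D^ju(x)|\leq C|x|^{2-n-j}\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
Let $\overline\Om\subset B_{r_0}$. For large $C$, the bounds
$C^{-1}|x|^{2-n}\leq u\leq C|x|^{2-n}$ hold on $\pa B_{r_0}$. The three functions
are harmonic and tend to zero at infinity, so by the maximum principle the bounds
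hold for $|x|\geq r_0$. For $|x|>2r_0$, apply the interior estimate
$|D^ju(x)|\leq C(n,j)\,r^{-j}\sup_{B_r(x)}|u|$ for harmonic functions
\cite[Theorem~2.10]{GT} with $r=|x|/2$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $u$ solve \eqref{eq:int}, and let
$\gamma=d\,|\pa\Om|/\big((n-2)|\Sph^{n-1}|\big)$. Then $u-\gamma|x|^{2-n}$ extends
to a harmonic function in $\Om$. As $x\to0$,
\[
S=O(|x|^{-n}),\qquad P\to(n-2)^2\,\gamma^{-\frac2{n-2}} .
\]
\end{lemma}

\begin{proof}
The function $u_0=\gamma|x|^{2-n}$ satisfies $-\Delta u_0=d\,|\pa\Om|\,\delta_0$.
So $h=u-u_0$ is harmonic in $\Om$ by Weyl's lemma, and its derivatives are bounded
near the origin. This gives the limit of $P$. The tensor \eqref{eq:S} is quadratic
in $u$ and vanishes for $u=u_0$. Every remaining term contains a bounded factor
$h$, $Dh$ or $D^2h$, and its other factor is $O(|x|^{-n})$.
\end{proof}

\end{document}
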